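\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\rs}{\mathrm{rs}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}

\title{A raising operator formula for the $k$-shape functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-shapes; $k$-Schur functions; Catalan functions; Genocchi numbers}

\begin{document}

\begin{abstract}
Lam, Lapointe, Morse and Shimozono attached a symmetric function to every $k$-shape by counting classes of paths in a poset, and left open the problem of describing it directly. We prove that the ungraded function is given by a raising operator formula with one factor for each pair of overlapping rows of the $k$-boundary. It is therefore the Catalan function of Chen and Haiman at $t=1$. It follows that the $k$-shape functions factor along rectangles, and that the Genocchi number $G_{2k}$ counts those from which no rectangle can be split off.
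\end{abstract}
\maketitle

\section{Introduction}

Lam, Lapointe, Morse and Shimozono \cite{LLMS} introduced $k$-shapes in order to expand $(k-1)$-Schur functions into $k$-Schur functions. To every $k$-shape $\lambda$ they attached the (homology) $k$-shape function
\begin{equation}\label{eq:def}
\fs_\lambda=\sum_{\kappa}|\overline{\mathcal P}(\kappa,\lambda)|\;s^{(k)}_\kappa .
\end{equation}
Here $\kappa$ runs over the $(k+1)$-cores, and $\overline{\mathcal P}(\kappa,\lambda)$ is a set of equivalence classes of paths in the poset of $k$-shapes. Their branching theorem says that $\fs_\lambda$ is a $(k-1)$-Schur function when $\lambda$ is a $k$-core. For a general $k$-shape they left open the problem of a direct description. They expected $\fs_\lambda$, and its graded version, to be the symmetric function that Chen and Haiman \cite{Chen} associate with the $k$-boundary of $\lambda$ \cite[\S\S1.3, 1.7]{LLMS}.

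Hivert and Mallet \cite{HM} then reduced all $k$-shapes to finitely many irreducible ones by removing rectangles. Bigeni \cite{Big} proved their conjecture that the irreducible $k$-shapes are counted by the Genocchi number $G_{2k}$. These results concern the shapes and not the functions \eqref{eq:def}.

Chen and Haiman proposed three descriptions of their symmetric functions: by modules, by tableaux, and by an explicit formula, now called a Catalan function. Blasiak, Morse, Pun and Summers \cite{BMPS} proved that the $k$-Schur functions are Catalan functions, and Kato \cite{Kato} identified them with the characters of Chen's modules. Blasiak, Morse and Pun \cite{BMP} gave a tableau formula for Catalan functions. More recently, Chueluecha and Morse \cite{CM} studied the Catalan functions of skew-linked diagrams, and related a subclass containing the $k$- and $(k-1)$-Schur functions to the Genocchi numbers. For the functions \eqref{eq:def}, the expected identification was known, as far as we are aware, when $\lambda$ is a $k$-core or a $(k+1)$-core.

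In this paper we determine $\fs_\lambda$ for every $k$-shape:
\[
\fs_\lambda=\prod_{(a,b)}(1-R_{ab})\,h_{\rs(\lambda)} ,
\]
where $(a,b)$ runs over the pairs of rows of the $k$-boundary that share a column. The right side is the Catalan function of Chen and Haiman at $t=1$. We do not treat the graded functions.

Section \ref{sec:def} recalls the definitions and states the main result, Theorem \ref{thm:main}. Section \ref{sec:links} encodes $k$-shapes by linked partitions and gives the first properties of the formula. Section \ref{sec:proof} contains the proof. We establish a Pieri rule for the formula (Subsection \ref{sec:pieri}) and show that its terms are exactly the maximal strips of \cite{LLMS} (Subsection \ref{sec:max}). Since some $k$-shapes cannot be built from cores by adding maximal strips, an induction does not suffice, and we conclude by an extremal argument (Subsections \ref{sec:lead} and \ref{sec:end}). Section \ref{sec:ext} gives the consequences for irreducible $k$-shapes and for Catalan functions.

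\section{Definitions and main result}\label{sec:def}

\subsection{Partitions and $k$-shapes}

We fix $k\ge2$. Partitions are padded with infinitely many zeros, so a \emph{row} is any positive integer. We write $\lambda'$ for the conjugate of $\lambda$, with $\lambda'_0=\infty$, and $\ell(\lambda)$ for its length. If $V$ is a set of rows, $\eps_V$ is its indicator sequence. The cell $(a,x)$ lies in row $a$, in column $x$ and on diagonal $x-a$. Its hook length is $\lambda_a-x+\lambda'_x-a+1$.

The \emph{$k$-boundary} $\partial\lambda$ is the skew shape formed by the cells of hook length at most $k$. The sequences of its row lengths and column heights are denoted by $\rs(\lambda)$ and $\cs(\lambda)$. If both are partitions, $\lambda$ is a \emph{$k$-shape}. A $k$-shape is determined by $\rs(\lambda)$ and $\cs(\lambda)$, and all $k$-cores and $(k+1)$-cores are $k$-shapes \cite[\S2.2]{LLMS}. A \emph{$k$-rectangle} is a partition $(u^v)$ with $u,v\geq1$ and $u+v=k+1$.

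The ungraded $k$-Schur functions $s^{(k)}_\kappa$ are indexed by the $(k+1)$-cores. We use three of their properties, proved in \cite{LM}.
\begin{enumerate}
\item[(K1)] $s^{(k)}_\kappa$ is a linear combination of the $h_\mu$ with $\mu\trianglerighteq\rs(\kappa)$ in dominance order.
\item[(K2)] $\omega s^{(k)}_\kappa=s^{(k)}_{\kappa'}$, where $\omega$ is the involution exchanging $h_r$ and $e_r$.
\item[(K3)] If $\rs(\kappa)$ is a union of $k$-rectangles, then $s^{(k)}_\kappa$ is the product of their Schur functions.
\end{enumerate}

\subsection{The $k$-shape functions}

The following definitions are those of \cite{LLMS}; see also \cite[\S\S2--3]{LP}. A \emph{string} is a skew shape $\mu/\lambda$ with at most one cell in each row, in which consecutive cells lie on diagonals differing by $k$ or $k+1$. It has \emph{row type} if $\rs(\mu)=\rs(\lambda)$, and \emph{column type} if $\cs(\mu)=\cs(\lambda)$. Two strings are \emph{translates} if they differ by a translation and the boundary rows and columns whose sizes they modify have the same sizes.

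A \emph{row move} goes from one $k$-shape to another by adding successively some strings of row type. These must be translates of each other, and their cells of largest row index must lie in consecutive columns, from left to right. A \emph{column move} is the transpose of a row move. The charge of a row move is $0$, and the charge of a column move is its number of cells.

A \emph{path} is a sequence of moves. Equivalence of paths is generated by the following operation: replace two consecutive moves, possibly empty, by two others with the same endpoints and the same total charge. The set of classes of paths from $\kappa$ to $\lambda$ is $\overline{\mathcal P}(\kappa,\lambda)$, and $\fs_\lambda$ is defined by \eqref{eq:def}. If $\lambda$ is a $(k+1)$-core, then $\fs_\lambda=s^{(k)}_\lambda$. Transposition preserves the equivalence of paths, so (K2) gives
\begin{equation}\label{eq:omega}
\omega\,\fs_\lambda=\fs_{\lambda'} .
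\end{equation}

\begin{defi}
Let $\lambda\subseteq\nu$ be $k$-shapes. We call $\nu/\lambda$ a \emph{$k$-strip of rank $r$} if $\nu/\lambda$ is a vertical strip, $\rs(\nu)/\rs(\lambda)$ is a vertical strip of size $r$, and $\cs(\nu)/\cs(\lambda)$ is a horizontal strip of size $r$. An \emph{augmentation} is a move from $\nu$ to some $\eta$ such that $\eta/\lambda$ is again a $k$-strip. A $k$-strip with no augmentation is \emph{maximal}.
\end{defi}

These are the transposes of the strips of \cite[Definition 67]{LLMS}. By \eqref{eq:omega}, the Pieri rule of that paper reads as follows.

\begin{theo}[{\cite[Theorem 5]{LLMS}}]\label{thm:llms}
For every $k$-shape $\lambda$ and $1\le r<k$, we have $e_r\,\fs_\lambda=\sum_\nu\fs_\nu$, summed over the maximal $k$-strips $\nu/\lambda$ of rank $r$.
\end{theo}

\subsection{Main result}

For a finitely supported integer sequence $\beta$, let $h_\beta=\prod_a h_{\beta_a}$, with $h_0=1$ and $h_n=0$ for $n<0$. The raising operator $R_{ab}$ acts on the index $\beta$ by adding $1$ to $\beta_a$ and subtracting $1$ from $\beta_b$. Let $O(\lambda)$ be the set of pairs $a<b$ such that rows $a$ and $b$ of $\partial\lambda$ have cells in a common column, and put
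\[
A_\lambda=\prod_{(a,b)\in O(\lambda)}(1-R_{ab})\,h_{\rs(\lambda)} .
\]

\begin{theo}\label{thm:main}
For every $k$-shape $\lambda$, we have $\fs_\lambda=A_\lambda$.
\end{theo}

When $\partial\lambda=\lambda$, this is the Jacobi--Trudi formula. For another example, take $k=3$ and $\lambda=(3,2,1,1)$, which is neither a $3$-core nor a $4$-core. Here $\rs(\lambda)=(2,1,1,1)$ and $O(\lambda)=\{(1,2),(3,4)\}$, so $A_\lambda=s_{21}s_{11}$. The poset contains a row move from $(3,1,1,1)$ to $\lambda$ and a column move from $(3,2,1)$ to $\lambda$, and indeed
\[
\fs_\lambda=s^{(3)}_{(3,1,1,1)}+s^{(3)}_{(3,2,1)}=(s_{311}+s_{2111})+(s_{32}+s_{221})=s_{21}s_{11}.
\]

\section{Linked partitions}\label{sec:links}

The chains defined below are those of Chen's skew-linked diagrams \cite{Chen}, and correspond to the bounce paths of \cite{BMPS}.

\begin{defi}
A \emph{link} for a partition $\gamma$ is a strictly increasing map $j$ from rows to rows such that the numbers $n_a=j(a)-a$ satisfy
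\[
n_a\ge1,\qquad \gamma_a+n_a\in\{k,k+1\},\qquad n_a=k\ \text{ if }\gamma_a=0 .
\]
The row $a$ has \emph{type} $(\gamma_a,n_a)$. It is \emph{short} if $\gamma_a+n_a=k$, and \emph{long} otherwise. We define a partition $\lambda=\Lambda(\gamma,j)$ by $\lambda_a=\gamma_a+\lambda_{j(a)}$, with $\lambda_a=0$ for large $a$. We also say that $j$ is a link \emph{of} $\lambda$.
\end{defi}

The map $j$ is strictly increasing exactly when $(n_a)$ is weakly increasing. So a pair $(\gamma,j)$ amounts to a finite multiset of types, sorted in the order
\[
(k,1),\ (k-1,1),\ (k-1,2),\ (k-2,2),\ \dots,\ (1,k-1),\ (1,k),
\]
and followed by infinitely many rows of type $(0,k)$.

Put $T(b)=\{b,j(b),j^2(b),\dots\}$. A \emph{head} is a row outside the image of $j$. Exactly $a$ of the rows $1,\dots,j(a)$ are in that image, so
\begin{equation}\label{eq:heads}
n_a=\#\{\text{heads}\le j(a)\}.
\end{equation}
In particular there are $k$ heads $p_1<\dots<p_k$, and the \emph{chains} $\Gamma_i=T(p_i)$ partition the set of rows. We shall use the following observation.
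\begin{enumerate}
\item[(R)] If $n_a\le v$ for $a\le m$ and $n_a\geq v$ for $a>m$, then each of $\Gamma_1,\dots,\Gamma_v$ contains exactly one of the rows $m+1,\dots,m+v$.
\end{enumerate}
Indeed, these rows lie in distinct chains, and there are exactly $v$ heads $\le m+v$.

\begin{lem}\label{lem:shape}
The partition $\lambda=\Lambda(\gamma,j)$ is a $k$-shape. Row $a$ of $\partial\lambda$ occupies the columns $x$ with $\lambda_{j(a)}<x\le\lambda_a$. Moreover $\rs(\lambda)=\gamma$ and $\cs(\lambda)'=(\lambda_{p_1},\dots,\lambda_{p_k})$.
\end{lem}

\begin{proof}
Let $\gamma_a>0$ and $x=\lambda_{j(a)}$. Since $\lambda'_{x+1}<j(a)$, the cell $(a,x+1)$ has hook length at most $\gamma_a+n_a-1\le k$. If $x>0$, then $\lambda'_x\ge j(a)$, and the cell $(a,x)$ has hook length at least $\gamma_a+n_a+1\geq k+1$. This describes row $a$ of $\partial\lambda$. The rows of $\Gamma_i$ therefore cover each of the columns $1,\dots,\lambda_{p_i}$ once, which gives $\cs(\lambda)$.
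\end{proof}

This computation of $\rs$ and $\cs$ remains valid when $\gamma$ is not weakly decreasing, provided that $\lambda$ is a partition and $\gamma_a>0$ whenever $\lambda_a>0$. It also shows that $\lambda$ is a $(k+1)$-core if all its nonempty rows are long.

\begin{lem}\label{lem:common}
Every $k$-shape has a link. Moreover, the $k$-strips of rank $r$ are exactly the skew shapes
\[
\Lambda(\gamma+\eps_V,j)/\Lambda(\gamma,j),
\]
where $j$ is a link for $\gamma$, and $V$ is a set of $r$ short rows, in distinct chains, such that $\gamma+\eps_V$ is a partition.
\end{lem}

\begin{proof}
These skew shapes are $k$-strips by Lemma \ref{lem:shape}. Conversely, let $\nu/\lambda$ be a $k$-strip. We allow $\nu=\lambda$, which will prove the first assertion. Write $\gamma=\rs(\lambda)$ and $\gamma^+=\rs(\nu)=\gamma+\eps_V$, and consider the partitions $I=\lambda-\gamma$ and $J=\nu-\gamma^+$. Hook lengths increase from $\lambda$ to $\nu$, so $I\subseteq J$. It follows that $J_a-I_a\in\{0,1\}$, with $J_a=I_a$ for $a\in V$.

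The sequences $(I_a,J_a)_a$ and $(\lambda_b,\nu_b)_b$ are weakly decreasing, with values of the form $(x,x)$ or $(x,x+1)$. The multiplicity of $(x,x+1)$ in the second sequence, minus its multiplicity in the first, is $\cs(\nu)_{x+1}-\cs(\lambda)_{x+1}\ge0$. For $(x,x)$ with $x\ge1$, the difference is $\cs(\lambda)_x-\cs(\nu)_{x+1}\ge0$. Hence there is a strictly increasing map $j_0$ such that $j_0(a)$ lies in the interval
\[
B_a=\{b:(\lambda_b,\nu_b)=(I_a,J_a)\}.
\]
The maps $L(a)=a+k-\gamma_a$ and $U(a)=a+k+1-\max(\gamma^+_a,1)$ are also strictly increasing, and $L\le U$.

By the definition of the $k$-boundary, $\lambda'_{I_a+1}\le a+k-\gamma_a\le\lambda'_{I_a}$, and likewise for $\nu$, $J$ and $\gamma^+$. Using $I_a=J_a$ when $a\in V$, we get
\begin{align*}
\max B_a&=\min(\lambda'_{I_a},\nu'_{J_a})\ge L(a),\\
\min B_a&=1+\max(\lambda'_{I_a+1},\nu'_{J_a+1})\le U(a).
\end{align*}
(If $\gamma^+_a=0$, the second inequality holds because $a\in B_a$.) So the median $j(a)$ of $L(a)$, $j_0(a)$ and $U(a)$ lies in $B_a\cap[L(a),U(a)]$, and $j$ is strictly increasing. We have $j(a)>a$, because either $J_a<\nu_a$ or $j(a)=a+k$. Thus $j$ is a link of both $\lambda$ and $\nu$. The rows of $V$ are short for $\lambda$, and they lie in distinct chains because $\nu_{p_i}-\lambda_{p_i}=|V\cap\Gamma_i|\le1$.
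\end{proof}

A row $b>1$ is \emph{flat} in $\lambda$ if $\lambda_{b-1}=\lambda_b$. In that case $\gamma_{b-1}=\gamma_b$ and $\lambda_{j(b-1)}=\lambda_{j(b)}$, so all the rows of $T(b)$ are flat. We say that a row $a$ \emph{can be shortened} if it is long, $j(a)$ is flat, and $j(a)-1$ is a head. Replacing $j(a)$ by $j(a)-1$ then gives another link of $\lambda$. A link is \emph{reduced} if no row can be shortened.

\begin{lem}\label{lem:reduced}
\begin{enumerate}
\item Every $k$-shape has a unique reduced link.
\item Let $j$ be any link of $\lambda$. Suppose that $j(a)$ is flat and that $a$ cannot be shortened. If $a>1$ and $\gamma_{a-1}=\gamma_a$, then $j(a-1)=j(a)-1$ and $a$ is flat. Otherwise $a$ is short.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Shortening decreases the number of long rows, so a reduced link $j$ exists. Suppose that another link $\tilde\jmath$ of $\lambda$ has $\tilde\jmath(a)<j(a)$, with $a$ minimal. Then $a$ is long for $j$, we have $\tilde\jmath(a)=j(a)-1$, and $j(a)$ is flat. If $a>1$, then $j(a-1)\le\tilde\jmath(a-1)<j(a)-1$. So $j(a)-1$ is a head and $a$ can be shortened, which is absurd. Hence $j$ is the smallest link of $\lambda$.

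(2) The row $j(a)-1$ is a head if and only if $a=1$ or $n_{a-1}<n_a$. If $\gamma_{a-1}=\gamma_a$, this would force $a$ to be long, so $a$ could be shortened. If $a=1$ or $\gamma_{a-1}>\gamma_a$, it holds as soon as $a$ is long.
\end{proof}

We now turn to symmetric functions. Let $H(z)=\sum_{n\ge0}h_nz^n$, and let $\CT$ denote the constant term. For a link $j$ and a finitely supported sequence $\beta$, put
\begin{equation}\label{eq:C}
\begin{aligned}
C(\beta,j)&=\prod_{a<b<j(a)}(1-R_{ab})\,h_\beta\\
&=\CT\ \prod_{a\le N}H(z_a)z_a^{-\beta_a}\prod_{\substack{a<b<j(a)\\ b\le N}}\Big(1-\frac{z_b}{z_a}\Big).
\end{aligned}
\end{equation}
Here $N$ is any integer such that $\beta_a=0$ for $a>N$. The choice does not matter, since a last variable with $\beta_N=0$ occurs only with nonnegative exponents.

All our computations rest on one interpolation identity. For variables $w_1,\dots,w_v$, let $\Delta=\prod_{i<i'}(1-w_{i'}/w_i)$.

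\begin{lem}\label{lem:CT}
Let $F$ be symmetric in $w_1,\dots,w_v$, and let $P$ be a polynomial of degree at most $v-i$ in $w_i$ for each $i$. Their coefficients may involve other variables. Then
\[
\CT_w\Big[\Delta\,F\,P(w)\prod_{i'<i}\Big(1-\frac{y_{i'}}{w_i}\Big)\Big]=P(y)\,\CT_w[\Delta\,F].
\]
In particular $\CT_w[\Delta FP]=P(0)\,\CT_w[\Delta F]$.
\end{lem}

\begin{proof}
We may assume that $P=w^\alpha$. Put $\xi_i=1/w_i$ and $f_i(\xi)=\xi^{v-i-\alpha_i}\prod_{i'<i}(1-y_{i'}\xi)$. The expression in brackets is $F\prod_{i<i'}(w_i-w_{i'})\prod_if_i(\xi_i)$. Its constant term depends only on the antisymmetrization $\det(f_i(\xi_{i'}))$ of the last product.

The $f_i$ are polynomials of degree less than $v$, so this determinant equals $c_\alpha(y)\det(\xi_{i'}^{v-i})$ for some $c_\alpha(y)$. We have $c_0=1$ by unitriangularity. At $\xi_i=1/y_i$ the matrix is triangular, and its diagonal shows that $c_\alpha=y^\alpha c_0$.
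\end{proof}

The next two propositions concern Catalan functions alone. They should be compared with \cite{BMPS,CM}, and we claim no priority for them.

\begin{prop}\label{prop:CA}
If $\lambda=\Lambda(\gamma,j)$, then $C(\gamma,j)=A_\lambda$.
\end{prop}

\begin{proof}
Take $N=\ell(\lambda)$. A pair $a<b$ belongs to $O(\lambda)$ if and only if $\lambda_b>\lambda_{j(a)}$. So the extra factors in \eqref{eq:C} are those with $b<j(a)$ and $\lambda_b=\lambda_{j(a)}$.

Let $B=\{m+1,\dots,m+v\}$ be a maximal set of rows on which $\lambda$ takes a given positive value. Let $P_B$ be the product of the extra factors with $b\in B$. Its degree in $z_{m+i}$ is $\#\{a:m+i<j(a)\le m+v\}\le v-i$. We treat the sets $B$ by increasing value of $\lambda$. When we reach $B$, the extra factors with $a\in B$ have already been removed. The integrand is then $\Delta FP_B$, with $F$ symmetric in the variables of $B$, and Lemma \ref{lem:CT} replaces $P_B$ by $1$.
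\end{proof}

\begin{prop}\label{prop:rect}
Let $\lambda$ be a $k$-shape, and let $R=(u^v)$ be a $k$- or $(k-1)$-rectangle. Adding $v$ rows of type $(u,v)$ to any link of $\lambda$ gives a $k$-shape $\lambda\sqcup R$ with
\[
\rs(\lambda\sqcup R)=\rs(\lambda)\cup(u^v),\qquad \cs(\lambda\sqcup R)=\cs(\lambda)\cup(v^u),
\]
and $A_{\lambda\sqcup R}=s_R\,A_\lambda$.
\end{prop}

\begin{proof}
Say the new rows are inserted after row $m$. The $i$-th new row is spliced into the chain of the old row $m+i$, just before that row. By (R), the numbers $\lambda_{p_1},\dots,\lambda_{p_v}$ increase by $u$, which gives the formula for $\cs$.

Call $w_i$ the variable of the $i$-th new row, and $y_i$ that of the old row $m+i$. The factors of \eqref{eq:C} involving $w$ are $\Delta$, $F=\prod_iH(w_i)w_i^{-u}$, $\prod_{i'<i}(1-y_{i'}/w_i)$, and
\[
P(w)=\prod_{a\le m}\ \prod_{i:\,m+i<j(a)}\Big(1-\frac{w_i}{z_a}\Big).
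\]
Since $j(m)\le m+v$, the degree of $P$ in $w_i$ is at most $v-i$. By Lemma \ref{lem:CT}, taking the constant term in $w$ leaves $s_R\,P(y)$. Finally, $P(y)$ is the product of the factors of $C(\gamma,j)$ that join the rows $a\le m$ to the later rows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section $1\le r<k$ and $\gamma=\rs(\lambda)$.

\subsection{A Pieri rule for the functions $A_\lambda$}\label{sec:pieri}

\begin{defi}
Let $j$ be the reduced link of $\lambda$. A set $V$ of $r$ rows is \emph{admissible} if $\gamma+\eps_V$ is a partition and, for every $a\in V$, the row $j(a)$ is flat and $V$ meets neither $T(j(a))$ nor $T(j(a)-1)$.
\end{defi}

The rows of an admissible set lie in distinct chains. They are short: apply Lemma \ref{lem:reduced}(2) to the rows of $V$ in increasing order. So $\nu=\Lambda(\gamma+\eps_V,j)$ gives a $k$-strip $\nu/\lambda$, which we also call \emph{admissible}.

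Now let $\nu/\lambda$ be any $k$-strip, with a common link $j$ and $\rs(\nu)=\gamma+\eps_V$. For $a\in V$ we have $j(a)=a+k-\gamma_a$ and $\nu_{j(a)}=\lambda_{j(a)}$. Hence $\nu/\lambda$ is admissible if and only if the following two conditions hold.
\begin{enumerate}
\item[(A)] For every $a\in V$, the row $a+k-\gamma_a$ is flat in $\nu$.
\item[(B)] The reduced link of $\lambda$ is a link of $\nu$.
\end{enumerate}

\begin{prop}\label{prop:pieri}
We have $e_rA_\lambda=\sum_\nu A_\nu$, summed over the admissible $k$-strips $\nu/\lambda$ of rank $r$. Each set of $r$ chains contains at most one admissible set of $r$ rows.
\end{prop}

For example, let $k=3$ and $\lambda=(2,1)$. The reduced link is $(j(1),j(2),j(3),\dots)=(3,4,6,7,\dots)$. The admissible sets are $\{2\}$ and $\{3\}$ for $r=1$, and $\{3,4\}$ for $r=2$. They give $e_1s_{21}=A_{(2,2)}+A_{(3,1,1)}$ and $e_2s_{21}=A_{(3,2,1,1)}$.

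The proof uses the following lemma, which is in the spirit of the mirror lemmas of \cite{BMPS}.

\begin{lem}\label{lem:slide}
Let $j$ be the reduced link of $\lambda$, let $b$ be a flat row, and let $W$ be a finite set of rows that meets neither $T(b-1)$ nor $T(b)$. Then
\[
C(\gamma+\eps_W+\eps_{\{b\}},j)=\begin{cases}C(\gamma+\eps_W+\eps_{\{a\}},j)&\text{if }b=j(a),\\ 0&\text{if $b$ is a head.}\end{cases}
\]
\end{lem}

\begin{proof}
The rows $b_n=j^n(b)$ are flat, and $j(b_n-1)=b_{n+1}-1$ by Lemma \ref{lem:reduced}(2). The pairs $\{b_n-1,b_n\}$ are disjoint, since $\lambda$ decreases strictly along a chain until it reaches $0$, and $k\geq2$. Choose a large $N$ that does not split a pair.

Put $P_n=1-z_{b_n-1}/z_{b_{n-1}}$ for $n\ge1$. Put $P_0=1-z_{b-1}/z_a$ if $b=j(a)$, and $P_0=1$ if $b$ is a head. The integrand of $C(\gamma+\eps_W,j)$ is the product of the $P_n$, of the factors $1-z_{b_n}/z_{b_n-1}$, and of a series that is symmetric in each pair. We must multiply it by $z_b^{-1}$, or by $z_a^{-1}$. In either case, Lemma \ref{lem:CT} with $v=2$ removes the $P_n$ with $n\ge1$, starting from the last one.

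It remains to treat the pair $(w_1,w_2)=(z_{b-1},z_b)$. Extracting the coefficient of $y_1$ in Lemma \ref{lem:CT} shows that $z_b^{-1}P_0$ may be replaced by $z_a^{-1}$ if $b=j(a)$, and by $0$ if $b$ is a head. Likewise $z_a^{-1}P_0$ may be replaced by $z_a^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pieri}]
Let $m=\ell(\lambda)+k$ and $N=m+k$. The rows $m+1,\dots,m+k$ represent the $k$ chains. Call their variables $w_1,\dots,w_k$. The factors joining them to the earlier rows form a polynomial of degree at most $k-i$ in $w_i$. We apply Lemma \ref{lem:CT} with $F=e_r(w_1^{-1},\dots,w_k^{-1})\prod_iH(w_i)$, for which $\CT_w[\Delta F]=e_r$. This gives
\[
e_r\,C(\gamma,j)=\sum_{S\subset\{m+1,\dots,m+k\},\ |S|=r}C(\gamma+\eps_S,j).
\]

Fix $S$ and put a mark on each of its rows. Far enough out, the chains are the residue classes modulo $k$, so each chain has a cyclic predecessor. Since $r<k$, we can order the marks so that each comes after the mark of the predecessor chain, if there is one. We move the marks one at a time, in this order, by the following rule:

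\smallskip
\emph{As long as the row $b$ of the mark is flat and $b-1$ is not marked, move the mark to $j^{-1}(b)$. If $b$ is a head, discard $S$.}
\smallskip

We claim that each step is an application of Lemma \ref{lem:slide}, and that adding to $\gamma$ the marks already treated always gives a partition. By induction on the marks, those already treated lie in rows $<m$. So the current mark moves at least once, and at its first step $T(b-1)$ lies in the predecessor chain and contains no mark.

Suppose the mark has just moved from $b$ to $a$. If $a$ is flat, then $j(a-1)=b-1$, so $T(a-1)=\{a-1\}\cup T(b-1)$. Either $a-1$ carries a mark, necessarily one already treated, and we stop; or the lemma applies again. If $a$ is not flat, we stop, and Lemma \ref{lem:reduced}(2) shows that $a=1$ or $\gamma_{a-1}>\gamma_a$. This proves the claim. It also shows that the final set of marks is admissible.

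Conversely, let $V$ be admissible, and let $S$ represent its chains. We show by induction that the marks end on $V$. Let $a\in V$. The rows of $T(j(a))$ are flat, and their predecessors form $T(j(a)-1)$, which avoids $V$. So the mark of the chain of $a$ reaches $a$. If $a$ is flat, then $a-1\in V$, and $a-1$ lies in the predecessor chain, whose mark is already in place. So the mark stops at $a$.

Thus the sets $S$ that are not discarded correspond bijectively to the admissible sets, and the discarded ones contribute $0$. Proposition \ref{prop:CA} completes the proof.
\end{proof}

\subsection{Maximal $k$-strips}\label{sec:max}

\begin{prop}\label{prop:max}
A $k$-strip of rank $r$ is maximal if and only if it is admissible.
\end{prop}

We split the proof into two lemmas. In both, $\nu/\lambda$ is a $k$-strip of rank $r$, $\gamma^+=\rs(\nu)=\gamma+\eps_V$, and $j$ is a common link with as few long rows as possible. No row can then be shortened for $\lambda$ and $\nu$ at once. If $T(c)$ avoids $V$ and $j(c)$ is flat in $\nu$, then $j(c)$ is flat in $\lambda$ as well. Therefore
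\begin{equation}\label{eq:min}
\text{a row $c$ such that $T(c)$ avoids $V$ cannot be shortened for $\nu$.}
\end{equation}

\begin{lem}\label{lem:col}
If \textup{(A)} fails, then $\nu/\lambda$ has an augmentation by a column move.
\end{lem}

\begin{proof}
In this proof, flat means flat in $\nu$. Let $a$ be the largest row of $V$ such that $j(a)$ is not flat. Let $a,\dots,a+m-1$ be the rows $\ge a$ of length $\gamma_a+1$ in $\gamma^+$; they all belong to $V$. Put $b_n=j^n(a)$.

We have $j(a+s)=b_1+s$ for $0\le s<m$, and this row is flat if $s\geq1$. By \eqref{eq:min} and Lemma \ref{lem:reduced}(2), it follows for all $n\geq1$ that
\[
j^n(a+s)=b_n+s,\qquad\text{and this row is flat if }1\le s<m .
\]
Let $q\ge1$ be the least integer such that $b_{q+1}$ is flat, and put $b=b_q$. Since $b$ is not flat, \eqref{eq:min} and Lemma \ref{lem:reduced}(2) show that $\gamma^+_{b-1}>\gamma^+_b=\gamma_b$ and that $b$ is short. So $b,\dots,b+m-1$ are the first $m$ rows of length $\gamma_b$ in $\gamma^+$, and they are all short.

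We claim that $\gamma_b<\gamma_a$. Otherwise $b=a+m$. As $j(a)\ge a+m$, this gives $b=j(a)$ and $n_b=n_a=m$. The rows $b+1,\dots,b+m=j(b)$ are then all flat, so $\gamma_b=0$. But then $m=n_b=k$, which contradicts $m\le r<k$.

For $0\le s\le m$, let $V_s$ be obtained from $V$ by replacing $a,\dots,a+s-1$ with $b,\dots,b+s-1$. Define $\nu^s$ by $\nu^s_c=(\gamma+\eps_{V_s})_c+\nu^s_{j(c)}$. By the claim, $\gamma+\eps_{V_m}$ is a partition. So $\nu^m/\lambda$ is a $k$-strip, by Lemma \ref{lem:common}.

The shape $\nu^{s+1}$ is obtained from $\nu^s$ by adding one cell in each of the rows $b_1+s,\dots,b_q+s$. None of $b_1,\dots,b_q$ is flat, so every $\nu^s$ is a partition. The cells added in rows $c$ and $j(c)$ lie on diagonals differing by $\gamma_c+n_c\in\{k,k+1\}$. Hence $\sigma_s=\nu^{s+1}/\nu^s$ is a string, and it is $\sigma_0$ shifted by $s$ rows.

The values of $\nu^s$ at the heads do not depend on $s$. By the remark following Lemma \ref{lem:shape}, $\sigma_s$ has column type. It modifies two boundary rows, $a+s$ and $b+s$, whose sizes $\gamma_a+1$ and $\gamma_b$ do not depend on $s$. So the $\sigma_s$ are translates, and their rightmost cells lie in the consecutive rows $b_1,b_1+1,\dots$. They form a column move from $\nu$ to $\nu^m$.
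\end{proof}

\begin{lem}\label{lem:row}
If \textup{(A)} holds and \textup{(B)} fails, then $\nu/\lambda$ has an augmentation by a row move.
\end{lem}

\begin{proof}
Some row $a$ can be shortened for $\lambda$. It is long, so $a\notin V$. Let $b=j(a)$. This row is flat in $\lambda$ but, by the choice of $j$, not in $\nu$. So $\nu_{b-1}=\nu_b+1$, and $V$ avoids $T(b)$.

In fact $V$ avoids the whole chain of $a$. Otherwise $b\in T(j(a_0))$ for some $a_0\in V$, and (A) would make $b$ flat in $\nu$.

Let $\tilde\jmath$ be the link of $\lambda$ obtained by shortening $a$. The rows of $V$ are still short and in distinct chains. So $\eta=\Lambda(\gamma^+,\tilde\jmath)$ gives a $k$-strip $\eta/\lambda$. The shape $\eta$ is obtained from $\nu$ by adding one cell in each of the rows $a,j^{-1}(a),\dots$, up to the head of the chain. As in the previous proof, these cells form a string. Since $\rs(\eta)=\rs(\nu)$, this string is a row move.
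\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
By the two lemmas, a maximal $k$-strip is admissible. Suppose that an admissible $k$-strip $\nu/\lambda$ has an augmentation. Repeated augmentations lead to a maximal, hence admissible, $k$-strip $\eta/\lambda$ of the same rank with $\nu\subsetneq\eta$. For each of the two strips, the marked chains of the reduced link are the $r$ chains whose heads gain a cell. These sets of chains are nested, so they are equal. Proposition \ref{prop:pieri} then gives $\nu=\eta$, which is absurd.
\end{proof}

\subsection{Leading $k$-strips}\label{sec:lead}

Put
\[
Q(\lambda)=\sum_x\cs(\lambda)_x^2=\sum_{i=1}^k(2i-1)\lambda_{p_i}.
\]
A column move preserves $Q$. A row move shifts some rows of the boundary to the right. It therefore lowers $\cs$ strictly in dominance order, and decreases $Q$ strictly.

By Lemma \ref{lem:common}, a $k$-strip $\nu/\lambda$ of rank $r$ satisfies $Q(\nu)\ge Q(\lambda)+r^2$, with equality if and only if $V$ meets $\Gamma_1,\dots,\Gamma_r$. By Proposition \ref{prop:pieri}, at most one admissible $k$-strip achieves equality. When it exists, we write $\nu=\varphi_r(\lambda)$.

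Call a $k$-shape \emph{pure} if it has the form $\varnothing\sqcup R_1\sqcup\dots\sqcup R_n$, where the $R_i$ are $k$- or $(k-1)$-rectangles.

\begin{lem}\label{lem:forward}
Let $\mathcal M$ be a nonempty set of $k$-shapes. Suppose that, for all $\lambda\in\mathcal M$ and $1\le r<k$, the shape $\varphi_r(\lambda)$ exists and belongs to $\mathcal M$. Then $\mathcal M$ contains a pure $k$-shape.
\end{lem}

\begin{proof}
Let $c_{i,u}=\#\{a\in\Gamma_i:\gamma_a\ge u\}$ for $u\geq1$. These numbers do not depend on the link. Indeed, $\lambda_a$ determines $\gamma_a$ and hence $\lambda_{j(a)}$, while $\lambda_{p_i}=\cs(\lambda)'_i$. The map $\varphi_r$ increases by $1$ one of the numbers $c_{i,u}$ for each $i\le r$, and changes no other. By \eqref{eq:heads}, we have $c_{i,u}=0$ for $u>k+1-i$.

Fix $i<k$, and let $s\ge0$ be such that $j^s(p_i)<p_{i+1}<j^{s+1}(p_i)$. We claim that
\begin{equation}\label{eq:two}
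c_{i,u}-c_{i+1,u}\in\{s,s+1\}\quad(1\le u\le k-i),\qquad c_{i,k+1-i}\le s .
\end{equation}
By \eqref{eq:heads}, the first $s$ rows of $\Gamma_i$ have $n_a\le i$, so their length is at least $k-i$. The other rows of $\Gamma_i$ have $n_a\ge i+1$, so their length is at most $k-i$. These other rows alternate with those of $\Gamma_{i+1}$, since $j^{s+n}(p_i)<j^n(p_{i+1})<j^{s+n+1}(p_i)$. As the rows of length at least $u$ form an initial segment, \eqref{eq:two} follows.

Let $\delta_i=\sum_{u\le k-i}(c_{i,u}-c_{i+1,u})$. An application of $\varphi_i$ increases by $1$ either $\delta_i$ or $c_{i,k+1-i}$. The second case cannot occur infinitely many times in a row, because $c_{i,k+1-i}\le c_{i,k-i}$. So some power of $\varphi_i$ makes $\delta_i$ divisible by $k-i$. This does not affect $\delta_{i'}$ for $i'>i$. Treating $i=k-1,\dots,1$ in turn, we find $\lambda\in\mathcal M$ such that $k-i$ divides $\delta_i$ for all $i<k$.

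For this $\lambda$, put $d'_i=c_{i,k+1-i}$ for $i\le k$. By \eqref{eq:two}, when $i<k$ the differences $c_{i,u}-c_{i+1,u}$ with $u\le k-i$ have a common value $d_i+d'_i$, with $d_i\ge0$. Consider the pure $k$-shape with $d_i$ rectangles $((k-i)^i)$ and $d'_i$ rectangles $((k+1-i)^i)$ for each $i$. By (R), it has the same numbers $c_{i,u}$ as $\lambda$. So it has the same $\rs$ and $\cs$, and it equals $\lambda$.
\end{proof}

\begin{lem}\label{lem:pure}
If $\rho$ is pure and $1\le r<k$, then $\varphi_r^{\,k-r}(\rho)$ exists and equals $\rho\sqcup((k-r)^r)$.
\end{lem}

\begin{proof}
Use the link of $\rho$ given by its rectangles. Each rectangle $(u^v)$ contributes $v$ consecutive rows, which we call a \emph{round}. We also group the empty rows into rounds of size $k$. For $0\le w\le k-r$, let $\rho_w$ be obtained by inserting $r$ rows of type $(w,k-w)$ before all the rounds of length at most $w$. Let $V=\{m+1,\dots,m+r\}$ be the inserted rows. Thus $\rho_0=\rho$ and $\rho_{k-r}=\rho\sqcup((k-r)^r)$.

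By (R), a round of size $v$ meets each of $\Gamma_1,\dots,\Gamma_v$ once. A round of size $v$ is linked, in order, to the $v$ rows that follow it. For a round preceding $V$, any further rows of the next round, or of $V$ if it comes next, are heads. By induction, the rounds preceding $V$ list their chains in the order $\Gamma_1,\Gamma_2,\dots$, and $V$ meets $\Gamma_1,\dots,\Gamma_r$. Hence
\[
\rs(\rho_w)=\rs(\rho)\cup(w^r),\qquad\cs(\rho_w)=\cs(\rho)\cup(r^w).
\]

Let $w<k-r$. Adding $\eps_V$ to $\rs(\rho_w)$ while keeping the link gives a $k$-strip $\nu/\rho_w$. Comparing $\rs$ and $\cs$ shows that $\nu=\rho_{w+1}$, and $Q(\nu)=Q(\rho_w)+r^2$.

By descending induction, $\nu$ is constant on each round that follows $V$. The first such round has size at least $k-w$, and $j(V)$ consists of its rows in positions $k-w-r+1,\dots,k-w$. These positions are at least $2$, so (A) holds. If (B) failed, Lemma \ref{lem:row} would give a $k$-strip $\eta/\rho_w$ of rank $r$ with $Q(\eta)<Q(\rho_w)+r^2$, which is impossible. Hence $\rho_{w+1}=\varphi_r(\rho_w)$.
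\end{proof}

\subsection{End of the proof}\label{sec:end}

Let $D_\lambda=\fs_\lambda-A_\lambda$. By Theorem \ref{thm:llms} and Propositions \ref{prop:pieri} and \ref{prop:max},
\begin{equation}\label{eq:D}
e_rD_\lambda=\sum_\nu D_\nu\qquad(1\le r<k),
\end{equation}
summed over the admissible $k$-strips $\nu/\lambda$ of rank $r$.

For a symmetric function $f$, let $\val(f)$ be the least value of $\sum_i\mu_i^2$ over the $e_\mu$ that occur in $f$, with $\val(0)=\infty$. Then $\val(e_rf)=\val(f)+r^2$ and $\val(fg)\ge\val(f)+\val(g)$. Define the \emph{excess}
\[
x(\lambda)=\val(D_\lambda)-Q(\lambda).
\]

We first check that the excess is bounded below. By (K1) and (K2), $\val(s^{(k)}_\kappa)\ge Q(\kappa)$. Moves do not increase $Q$, so $\val(\fs_\lambda)\ge Q(\lambda)$. Next, the dual Jacobi--Trudi formula gives $\val(s_R)\ge uv^2$ for $R=(u^v)$, while $Q(\lambda\sqcup R)=Q(\lambda)+uv^2$. By Proposition \ref{prop:rect}, removing a rectangle does not increase $\val(A_\lambda)-Q(\lambda)$. Removing rectangles as long as possible leaves a link with fewer than $v$ rows of each type $(u,v)$ with $u\geq1$, and there are only finitely many such links. So $\val(A_\lambda)-Q(\lambda)$ is bounded below, and so is $x(\lambda)$.

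Suppose that some $D_\lambda$ is nonzero. Let $x_0<\infty$ be the minimum of the excess, and let $\mathcal M$ be the set of $k$-shapes where it is attained. In \eqref{eq:D}, the left side has valuation $Q(\lambda)+r^2+x(\lambda)$. On the right, every term has valuation at least $Q(\lambda)+r^2+x_0$. Equality holds only for $\nu=\varphi_r(\lambda)$, and then exactly when $\nu\in\mathcal M$. Therefore
\begin{equation}\label{eq:iff}
\lambda\in\mathcal M\quad\Longleftrightarrow\quad\varphi_r(\lambda)\text{ exists and belongs to }\mathcal M .
\end{equation}

By Lemma \ref{lem:forward}, the set $\mathcal M$ contains a pure $k$-shape. By Lemma \ref{lem:pure} and the converse implication in \eqref{eq:iff}, we can remove its $(k-1)$-rectangles one by one without leaving $\mathcal M$. We obtain $\kappa=\varnothing\sqcup R_1\sqcup\dots\sqcup R_n\in\mathcal M$, where all the $R_i$ are $k$-rectangles. All the nonempty rows of $\kappa$ are long, so $\kappa$ is a $(k+1)$-core. By (K3) and Proposition \ref{prop:rect},
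\[
\fs_\kappa=s^{(k)}_\kappa=s_{R_1}\cdots s_{R_n}=A_\kappa .
\]
Thus $D_\kappa=0$, which contradicts $\kappa\in\mathcal M$. This proves Theorem \ref{thm:main}.\qed

\section{Extensions}\label{sec:ext}

Applying \eqref{eq:omega} to Theorem \ref{thm:main} gives a second formula.

\begin{coro}\label{cor:dual}
For every $k$-shape $\lambda$,
\[
\fs_\lambda=\prod_{(x,y)}(1-R_{xy})\,e_{\cs(\lambda)},
\]
where $(x,y)$ runs over the pairs $x<y$ of columns of $\partial\lambda$ that share a row.
\end{coro}

The rectangle insertion of Hivert and Mallet \cite{HM} adds to the $k$-boundary $v$ rows of length $u$ and $u$ columns of height $v$, so it is the operation $\lambda\mapsto\lambda\sqcup(u^v)$. A $k$-shape is \emph{irreducible} if it cannot be obtained in this way. We can now transfer Bigeni's theorem from shapes to symmetric functions.

\begin{coro}
For every $k$-shape $\lambda$ and every $k$- or $(k-1)$-rectangle $R$,
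\[
\fs_{\lambda\sqcup R}=s_R\,\fs_\lambda .
\]
Every $k$-shape function is thus the function of an irreducible $k$-shape multiplied by Schur functions of such rectangles. Exactly $G_{2k}$ of the $k$-shape functions are not of the form $s_R\,\fs_\mu$.
\end{coro}

\begin{proof}
The first two assertions follow from Theorem \ref{thm:main} and Proposition \ref{prop:rect}. By Theorem \ref{thm:main} and Corollary \ref{cor:dual}, the lowest terms of $\fs_\lambda$ in dominance order, in the bases $(h_\mu)$ and $(e_\mu)$, are $h_{\rs(\lambda)}$ and $e_{\cs(\lambda)}$. So $\fs_\lambda$ determines $\lambda$, and $\fs_\lambda=s_R\fs_\mu$ holds if and only if $\lambda=\mu\sqcup R$. There are $G_{2k}$ irreducible $k$-shapes by \cite{Big}.
\end{proof}

Finally, let $j$ be a link for $\gamma$, and let $\Psi=\{(a,b):j(a)\le b\le\ell(\gamma)\}$. The associated Catalan function \cite{Chen,BMPS} is
\[
H(\Psi;\gamma)(t)=\prod_{(a,b)\in\Psi}(1-tR_{ab})^{-1}s_\gamma .
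\]
Since $s_\gamma=\prod_{a<b}(1-R_{ab})h_\gamma$, its value at $t=1$ is $C(\gamma,j)$.

\begin{coro}
If $\lambda=\Lambda(\gamma,j)$, then $H(\Psi;\gamma)(1)=\fs_\lambda$. In particular, the coefficient of $s^{(k)}_\kappa$ in $H(\Psi;\gamma)(1)$ is the number of classes of paths from $\kappa$ to $\lambda$.
\end{coro}

This is a positive combinatorial rule, at $t=1$, for a family of the $k$-Schur expansions considered in \cite{BMPS2}. In the other direction, the katabolism formula of \cite{BMP} for $H(\Psi;\gamma)$ now gives the Schur expansion of every $k$-shape function as a sum over tableaux.

Two questions of \cite{LLMS} are not answered here. The first is whether $H(\Psi;\gamma)(t)$ equals the graded $k$-shape function, in which path classes are weighted by charge. Our argument does not decide this, because Theorem \ref{thm:llms} is ungraded. The second is whether $\fs_\lambda$ is the homology class of a natural subvariety of the affine Grassmannian. Theorem \ref{thm:main} gives the class that such a variety must have.

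\end{document}
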